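\documentclass[oneside,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title[Abelian schemes with complex multiplication]{Abelian schemes with complex multiplication over rings of integers:\\ \textit{Units and double covers}}
\author{Claude}
\date{Autonomous unpublished manuscript}
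\subjclass[2020]{11G15, 11G10, 11R18, 11R32.}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for a number field to carry a nonzero abelian variety of CM type with everywhere good reduction. The condition is that a certain character of the unit group comes from the Schur multiplier of an unramified Galois group. We deduce that a cyclotomic field whose conductor is not a prime power carries such a variety exactly when the conductor is not $12$, $15$ or $36$. For imaginary abelian fields of prime conductor $p\geq 7$, the answer is determined by the positions of complex conjugation and of inertia at $p$ in the Galois group over $\Q$ of the maximal unramified extension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 1962, Shafarevich asked whether a curve of positive genus over $\Q$ can have good reduction at every prime. Fontaine \cite{Fon} and Abrashkin \cite{Abr} showed that it cannot: there is no nonzero abelian scheme over $\Z$, nor over the integers of a few other fields of small discriminant. Over larger fields such schemes do exist, and one would like to know over which ones (see \cite{BMP} for the analogous questions about surfaces). We say that a number field $K$ \emph{carries an abelian scheme} if there is a nonzero abelian variety over $K$ with good reduction at all finite places. If the variety can be chosen to be of CM type over $\Qbar$, we say that $K$ \emph{carries a CM abelian scheme}. The dimension is not fixed.

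The problem is best understood for cyclotomic fields. Schoof \cite{Sch} proved that $\Q(\zeta_n)$, with $n\not\equiv 2 \bmod 4$, carries no abelian scheme for $n\in\{1,3,4,5,7,8,9,12\}$, and under the generalized Riemann hypothesis also for $n\in\{11,15\}$. For all other $n$ it does carry one. For complex multiplication, the basic results are those of Serre and Tate \cite{ST} and of Shimura and Casselman \cite{Shi}, which express good reduction in terms of Hecke characters. Rohrlich \cite{Roh} determined when an elliptic curve with complex multiplication by a maximal order has a model with everywhere good reduction over its field of moduli.

These last results concern a given variety over a given field. The existence question for $K$ is different, because Weil restriction brings in all unramified extensions of $K$, including the non-solvable ones. In this paper, we determine what these extensions contribute.

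\medskip
\paragraph{\emph{\textbf{Results on general number fields.}}}

Let $K^{\ur}$ be the maximal extension of $K$ unramified at all finite places, and put $\pi_K=\Gal(K^{\ur}/K)$. Let $\mu_\infty\subset\C^\times$ be the group of roots of unity, with trivial Galois action. If $L$ is totally imaginary, there is a canonical injection
\begin{equation}\label{eq:inj}
H^2(\pi_L,\mu_\infty)\hookrightarrow \Hom(\cO_L^\times,\mu_\infty)
\end{equation}
(Proposition \ref{prop:schur}). A CM type $\Phi$ of $L$ (Definition \ref{defn:type}) defines an element $N_\Phi$ of the group on the right, namely $u\mapsto\prod_{\varphi\in\Phi}\varphi(u)$.

\begin{thm}\label{thm:general}
A number field $K$ carries a CM abelian scheme if and only if there are a finite unramified extension $K'/K$ and a CM type $\Phi$ of $K'$ such that $N_\Phi$ lies in the image of $H^2(\pi_{K'},\mu_\infty)$.
\end{thm}

The proof combines classical results. In particular, \eqref{eq:inj} is a profinite form of the relation between units and relation ranks in class field towers (\cite{Roq}, \cite{HMR}), and we derive it from Tate's theorem on lifting projective representations. To turn the criterion into explicit answers, we proceed as follows:
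\begin{enumerate}
\item Restrict $N_\Phi$ to real units. There it is the absolute norm, which does not depend on $\Phi$.
\item If this norm is trivial, vary $\Phi$. This leads to a subset sum problem (Lemma \ref{lem:flip}).
\item If it is not trivial, decide whether it comes from a central extension (Proposition \ref{prop:double}).
\end{enumerate}

\medskip
\paragraph{\emph{\textbf{Applications to abelian fields.}}}

The first application is unconditional and completely explicit.

\begin{thm}\label{thm:cyc}
Let $n\not\equiv 2\bmod 4$ have at least two distinct prime factors. Then $\Q(\zeta_n)$ carries a CM abelian scheme if and only if $n\notin\{12,15,36\}$.
\end{thm}

Thus $\Q(\zeta_{36})$ carries abelian schemes, by \cite{Sch}, but none of CM type.

Now let $p\geq 7$ be a prime and let $K$ be an imaginary subfield of $\Q(\zeta_p)$. The group $\Gamma=\Gal(K^{\ur}/\Q)$ contains two distinguished involutions, each defined up to conjugacy. One is complex conjugation $c$. The other is the element $\tau$ of order two in the cyclic inertia group at $p$. We say that $c$ and $\tau$ are \emph{separated by a double cover} if there is a profinite central extension of $\Gamma$ by $\{\pm1\}$ in which the lifts of one have order $2$ and the lifts of the other have order $4$.

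\begin{thm}\label{thm:prime}
Let $p\geq7$ and let $K\subset\Q(\zeta_p)$ be imaginary. Then $K$ carries a CM abelian scheme if and only if at least one of the following holds:
\begin{enumerate}
\item[(a)] $c$ and $\tau$ are separated by a double cover;
\item[(b)] $c\neq\tau$ on some CM subfield of $K^{\ur}$ which is Galois over $\Q$.
\end{enumerate}
\end{thm}

For quadratic fields, condition (a) also governs the other standard source of abelian schemes, the modular Jacobians.

\begin{thm}\label{thm:modular}
Let $p\equiv 3\bmod 4$ be a prime, $p\geq 7$, and let $K=\Q(\sqrt{-p})$. The following are equivalent:
\begin{enumerate}
\item some CM elliptic curve has everywhere good reduction over a finite unramified extension of $K$;
\item some abelian variety over $K$ with everywhere good reduction admits a nonzero homomorphism over $\Qbar$ to a modular Jacobian $J_1(N)$;
\item $H^2(\pi_K,\mu_\infty)\neq0$;
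\item $c$ and $\tau$ are separated by a double cover.
\end{enumerate}
\end{thm}

An extension as in (1) cannot have odd degree, so the Hilbert class field never works. Nevertheless the conditions hold whenever there is a number field of discriminant $-p$ whose number of complex places is $3$ modulo $4$ (Corollary \ref{cor:signature}). They fail whenever $c$ and $\tau$ are conjugate (Corollary \ref{cor:conjugate}). Condition (4) is a lifting invariant of the kind studied by Serre \cite{SerA} for covers of the line and by Wood \cite{Woo} for unramified extensions of quadratic fields.

We do not solve the problem for arbitrary abelian schemes. Our results say nothing about varieties which are neither of CM type nor modular. Moreover, the conditions in Theorems \ref{thm:general}, \ref{thm:prime} and \ref{thm:modular} involve the group $\pi_K$, which is known only for special $K$. We do not prove that the conditions of Theorem \ref{thm:modular} hold for infinitely many $p$, nor that they fail for infinitely many $p$.

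\medskip
\paragraph{\emph{\textbf{Overview of the paper.}}}
In \S\ref{sec:hecke}, we reduce the existence of a CM abelian scheme to a condition on units and study its dependence on the CM type. Section \ref{sec:schur} constructs the map \eqref{eq:inj} and proves Theorem \ref{thm:general}. Theorem \ref{thm:cyc} is proved in \S\ref{sec:cyc}. In \S\ref{sec:prime}, we prove Theorems \ref{thm:prime} and \ref{thm:modular} and give examples. The Appendix lists the numerical identities used in \S\ref{sec:cyc}.

\subsection{Notation}
Number fields are subfields of $\Qbar\subset\C$, and $\zeta_n=e^{2\pi i/n}$. An extension of number fields is called \emph{unramified} if it is unramified at all finite places. We write $G_K=\Gal(\Qbar/K)$, and $M^+$ for the maximal totally real subfield of a CM field $M$.

Let $v$ be a finite place of $K$, and let $I_v\subset D_v\subset G_K$ be an inertia and a decomposition group. By local class field theory, the finite order characters of $\cO_{K,v}^\times$ correspond to the finite order characters of $I_v$ which are invariant under $D_v$. We identify the two. All characters and all cohomology groups of profinite groups are continuous.

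We use Odlyzko's unconditional discriminant bounds \cite{Odl} in the following weak form: a totally imaginary field of degree at least $120$ has root discriminant greater than $15$. A nontrivial profinite group has a finite simple quotient, and a non-abelian simple group has order at least $60$. Hence
\begin{equation}\label{eq:odl}
\begin{gathered}
\pi_K=1 \text{ if $K$ is totally imaginary, has class number one,}\\
\text{and has root discriminant at most $15$.}
\end{gathered}
\end{equation}

\section{Hecke characters and good reduction}\label{sec:hecke}

In this section, we translate the existence of a CM abelian scheme into the triviality of a character of a unit group.

\subsection{Type norms}

\begin{defn}\label{defn:type}
A \emph{CM type} of a CM field $M$ is a set of embeddings $M\to\C$ containing one member of each complex conjugate pair. A \emph{CM type} of a number field $L$ is the set $\Phi$ of all extensions to $L$ of the members of a CM type of some CM subfield of $L$. We put $N_\Phi(x)=\prod_{\varphi\in\Phi}\varphi(x)$ for $x\in L$.
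\end{defn}

A field with a CM type is totally imaginary. Galois conjugates of CM types are CM types, so every conjugate of $N_\Phi(x)$ has absolute value $N_{L/\Q}(x)^{1/2}$. In particular, $N_\Phi$ maps $\cO_L^\times$ to $\mu_\infty$. If $L'/L$ is finite and $\Phi'$ is the induced CM type of $L'$, then $N_{\Phi'}=N_\Phi\circ N_{L'/L}$.

An unramified algebraic Hecke character of $L$ of infinity type $N_\Phi$ is a homomorphism $\chi$ from the group of fractional ideals of $L$ to $\Qbar^\times$ such that $\chi((x))=N_\Phi(x)$ for all $x\in L^\times$. We need the following facts from the theory of complex multiplication.

\begin{thm}\label{thm:CM}
Let $L$ be a number field and $E$ a CM field.
\begin{enumerate}
\item Let $B$ be an abelian variety over $L$ of dimension $\frac12[E:\Q]$, with an embedding $E\to\End_L(B)\otimes\Q$. Then $B$ has an associated $E$-valued algebraic Hecke character, whose infinity type is $N_\Phi$ for a CM type $\Phi$ of $L$ induced from the reflex field. The variety $B$ has good reduction at a place if and only if the character is unramified there.
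\item Every $E$-valued algebraic Hecke character of $L$ whose infinity type is $N_\Phi$, for a CM type $\Phi$ of $L$, arises in this way.
\end{enumerate}
\end{thm}

Part (1) is due to Shimura--Taniyama and Serre--Tate \cite[\S7]{ST}. Part (2) is Casselman's theorem \cite[Theorem 6]{Shi}. See \cite[\S2.5]{CCO} for both.

\begin{prop}\label{prop:units}
A number field $K$ carries a CM abelian scheme if and only if there are a finite unramified extension $L/K$ and a CM type $\Phi$ of $L$ with $N_\Phi(\cO_L^\times)=1$.
\end{prop}

\begin{proof}
Let $A/K$ be nonzero, of CM type over $\Qbar$, and with everywhere good reduction. Inertia at a place $v$ acts trivially on $T_\ell A$ for $v\nmid\ell$, and hence on $\End(A_{\Qbar})$. So all endomorphisms of $A$ are defined over a finite unramified extension $L$. Apply Theorem \ref{thm:CM}(1) to a simple factor of $A_L$. Its Hecke character $\chi$ is unramified, so $N_\Phi(u)=\chi((u))=1$ for each unit $u$.

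Conversely, suppose that $N_\Phi(\cO_L^\times)=1$. Then $(x)\mapsto N_\Phi(x)$ is a homomorphism on the group of principal ideals. As $\Qbar^\times$ is divisible, it extends to a homomorphism $\chi$ on all fractional ideals. By finiteness of the class group, the values of $\chi$ lie in a number field, and every conjugate of $\chi(\fa)$ has absolute value $(N\fa)^{1/2}$. Therefore the values lie in a CM field. Theorem \ref{thm:CM} gives a CM abelian variety $B/L$ with everywhere good reduction.

The Tate modules of the Weil restriction of $B$ to $K$ are induced from those of $B$. Since $L/K$ is unramified, the Weil restriction has everywhere good reduction by the N\'eron--Ogg--Shafarevich criterion \cite[Theorem 1]{ST}.
\end{proof}

\subsection{Changing the CM type}

Let $M$ be a CM field. The map $u\mapsto u/\bar u$ takes $\cO_M^\times$ to the roots of unity of $M$, and its kernel is $\cO_{M^+}^\times$. Let $W_M$ be its image and $w$ the order of $W_M$. An embedding $\varphi:M\to\C$ acts on $W_M$ by raising to a power $a(\varphi)\in(\Z/w)^\times$, and $a(\bar\varphi)=-a(\varphi)$. For every CM type $\Phi$ of $M$,
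\begin{equation}\label{eq:real}
N_\Phi(u)=N_{M^+/\Q}(u)\qquad\text{for } u\in\cO_{M^+}^\times.
\end{equation}

\begin{lemma}\label{lem:flip}
Assume that all units of $M^+$ have norm $1$. Assume that, for some CM type $\Phi$ of $M$, every element of $\Z/w$ has the form $\sum_{\varphi\in S}a(\varphi)$ with $S\subset\Phi$. Then $M$ has a CM type $\Phi'$ with $N_{\Phi'}(\cO_M^\times)=1$.
\end{lemma}

\begin{proof}
Choose a unit $u_0$ such that $\xi=u_0/\bar u_0$ generates $W_M$. By \eqref{eq:real}, every type norm factors through $W_M$. So $N_\Phi(u_0)=\xi^x$ for some $x\in\Z/w$. Choose $S\subset \Phi$ with $\sum_{\varphi\in S}a(\varphi)=x$, and obtain $\Phi'$ from $\Phi$ by replacing each $\varphi\in S$ with $\bar\varphi$. As $\bar\varphi(u_0)=\xi^{-a(\varphi)}\varphi(u_0)$, we get $N_{\Phi'}(u_0)=1$.
\end{proof}

The second assumption is automatic when $w\leq2$.

\section{Units and the Schur multiplier}\label{sec:schur}

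In this section, we determine which characters of a unit group are killed by the norm from an unramified extension.

\subsection{Characters of inertia}

Let $K$ be totally imaginary, and put $H=\Gal(\Qbar/K^{\ur})$. This group is topologically generated by the inertia groups of all finite places of $\Qbar$. Every character $H\to\mu_\infty$ extends to $G_L$ for some finite unramified $L/K$. In particular, it is trivial on the inertia groups above all but finitely many places of $K$.

Let $X(K)$ be the group of finite order characters $\theta=(\theta_v)$ of $\prod_v\cO_{K,v}^\times$, where $v$ runs over the finite places. We view $\cO_K^\times$ as a subgroup of this product.

\begin{defn}
We say that $\theta\in X(K)$ is \emph{realizable} if there is a character $H\to\mu_\infty$ whose restriction to each inertia group above $v$ is $\theta_v$, for all $v$. Such a character is unique.
\end{defn}

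\begin{lemma}\label{lem:realizable}
A character $\theta\in X(K)$ is realizable if and only if $\theta(N_{L/K}\cO_L^\times)=1$ for some finite unramified extension $L/K$.
\end{lemma}

\begin{proof}
Let $L/K$ be finite and unramified, and let $w\mid v$. The character $\theta_v$ of $I_v=I_w$ corresponds to the character $\theta_v\circ N_{L_w/K_v}$ of $\cO_{L,w}^\times$. Since $L$ is totally imaginary, class field theory identifies the quotient of $\prod_w\cO_{L,w}^\times$ by the closure of $\cO_L^\times$ with an open subgroup of $G_L^{\mathrm{ab}}$. Hence these local characters come from a finite order character of $G_L$ exactly when $\theta\circ N_{L/K}$ is trivial on $\cO_L^\times$. Now let $L$ vary.
\end{proof}

\begin{prop}\label{prop:schur}
There is a canonical isomorphism from $H^2(\pi_K,\mu_\infty)$ to the group of characters $\cO_K^\times\to\mu_\infty$ which are trivial on $N_{L/K}\cO_L^\times$ for some finite unramified $L/K$.
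\end{prop}

\begin{proof}
By a theorem of Tate, $H^2(G_K,\mu_\infty)=0$ for the trivial action \cite[\S6]{SerW}. The inflation--restriction sequence therefore reads
\[
\Hom(G_K,\mu_\infty)\longrightarrow\Hom(H,\mu_\infty)^{\pi_K}\longrightarrow H^2(\pi_K,\mu_\infty)\longrightarrow0.
\]
A $\pi_K$-invariant character of $H$ restricts to a $D_v$-invariant character of each $I_v$, so it realizes an element of $X(K)$. Conversely, the character realizing an element of $X(K)$ is invariant, by uniqueness. Thus the middle term is the group of realizable $\theta$.

As in the proof of Lemma \ref{lem:realizable}, the image of the left term consists of the $\theta$ which are trivial on $\cO_K^\times$. Restriction to $\cO_K^\times$ therefore embeds $H^2(\pi_K,\mu_\infty)$ in $\Hom(\cO_K^\times,\mu_\infty)$.

By Chevalley's theorem \cite{Che}, every subgroup of finite index in $\cO_K^\times$ is a congruence subgroup. So every character $\cO_K^\times\to\mu_\infty$ extends to an element of $X(K)$. Lemma \ref{lem:realizable} now gives the description of the image.
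\end{proof}

\subsection{The criterion}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Suppose that $N_\Phi$ lies in the image of $H^2(\pi_{K'},\mu_\infty)$. By Proposition \ref{prop:schur}, there is a finite unramified $L/K'$ on whose units the norm of the induced type is trivial. Proposition \ref{prop:units} then gives a CM abelian scheme. For the converse, take $K'$ to be the field $L$ of Proposition \ref{prop:units}.
\end{proof}

For many fields the criterion fails because there is no CM type at all.

\begin{prop}
Let $K$ have degree $n\geq3$ and squarefree discriminant, and suppose that $K$ is not totally real. Then $K$ carries no CM abelian scheme.
\end{prop}

\begin{proof}
We show that $K^{\ur}$ contains no CM field $M$. Let $\widetilde K$ and $\widetilde M$ denote Galois closures over $\Q$. The nontrivial inertia groups of $\widetilde K$ are generated by transpositions. They generate the Galois group by Minkowski's theorem, so $\Gal(\widetilde K/\Q)=S_n$.

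Complex conjugation is central in $\Gal(\widetilde M/\Q)$ but not in $S_n$. So $\Gal(\widetilde K/\widetilde K\cap\widetilde M)$ is a nontrivial normal subgroup of $S_n$, hence transitive. It follows that $K\otimes_\Q M$ is a field.

Choose a place of $M$ which is ramified over $\Q$, above a prime $q$. Since $n\geq3$, some place of $K$ above $q$ is unramified over $\Q$. The field $K\otimes_\Q M=KM$ has a place above both, and this place is ramified over $K$.
\end{proof}

\section{Cyclotomic fields}\label{sec:cyc}

In this section, we prove Theorem \ref{thm:cyc}. Let $K=\Q(\zeta_n)$, where $n\not\equiv2\bmod4$ has at least two prime factors.

\subsection{Reduction to a subset sum problem}

The element $1-\zeta_n$ is a unit, and $K/K^+$ is unramified \cite[Propositions 2.8 and 2.15]{Was}. The product formula for the quadratic character of $K/K^+$ then shows that each unit of $K^+$ is negative at an even number of real places. So all units of $K^+$ have norm $1$.

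The quotient $(1-\zeta_n)/(1-\zeta_n^{-1})=-\zeta_n$ generates the group of roots of unity of $K$. Hence $W_K$ is this whole group, and $\cO_K^\times$ is generated by $1-\zeta_n$ and the real units. Put
\[
B_n=\{\,n-2a \mid 0<a<n/2,\ \gcd(a,n)=1\,\}.
\]

\begin{lemma}\label{lem:signs}
The field $K$ has a CM type $\Phi$ with $N_\Phi(\cO_K^\times)=1$ if and only if $\sum_{b\in B_n}\pm b\equiv0\bmod 4n$ for some choice of signs.
\end{lemma}

\begin{proof}
For $0<a<n$, we have $1-\zeta_n^a=2\sin(\pi a/n)\,\zeta_{4n}^{-(n-2a)}$, and the sine is positive. A CM type chooses one of $a$ and $n-a$ for each $a$ prime to $n$, that is, a sign for each $b\in B_n$. Since $N_\Phi(1-\zeta_n)$ has absolute value one, it equals $\zeta_{4n}^{-\sum\pm b}$.
\end{proof}

\subsection{The exceptional conductors}

\begin{prop}\label{prop:exceptional}
For $n\in\{12,15,36\}$, the field $K$ carries no CM abelian scheme.
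\end{prop}

\begin{proof}
These fields have class number one \cite[Theorem 11.1]{Was}. Their root discriminants are $2\cdot3^{1/2}$, $3^{1/2}5^{3/4}$ and $2\cdot3^{3/2}$, all less than $11$. By \eqref{eq:odl}, $K^{\ur}=K$. By Proposition \ref{prop:units}, it suffices to show that the congruence in Lemma \ref{lem:signs} has no solution. The elements of $B_n$ add up to less than $4n$, so a solution would split $B_n$ into two parts with equal sums.

This is impossible for $B_{12}=\{2,10\}$. For $B_{15}=\{1,7,11,13\}$, no subset has sum $16$. Finally,
\[
\tfrac12B_{36}=\{9\pm2,\ 9\pm4,\ 9\pm8\},
\]
and we would need a subset with sum $27$. It must have an odd number of elements. One element gives at most $17$ and five give at least $37$, so it has three. But no three distinct elements of $\{\pm2,\pm4,\pm8\}$ have sum zero.
\end{proof}

\subsection{The remaining conductors}

\begin{prop}\label{prop:minimal}
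The field $K$ has a CM type $\Phi$ with $N_\Phi(\cO_K^\times)=1$ in each of the following cases:
\begin{enumerate}
\item $n\in\{21,24,45,75\}$;
\item $n=108$, or $n=4\ell$ with $\ell\geq5$ prime;
\item $n=\ell\ell'$ with $\ell<\ell'$ odd primes, and $n\notin\{15,21\}$.
\end{enumerate}
\end{prop}

\begin{proof}
In case (1), Table \ref{table:partitions} splits $B_n$ into two parts with equal sums, and Lemma \ref{lem:signs} applies.

In case (2), we have $\frac12B_n=\{\frac n4\pm d\mid d\in D\}$. Here $D=\{2,4,\dots,\ell-1\}$ for $n=4\ell$, and $D=\{2,4,8,10,14,16,20,22,26\}$ for $n=108$. If the two members of a pair $\frac n4\pm d$ receive the same sign, they contribute $\pm\frac n2$ to the signed sum. If they receive opposite signs, they contribute $\pm2d$. Any even number of pairs can thus be made to cancel, which settles the case where $|D|$ is even. If $|D|$ is odd, then $D$ contains distinct elements with $d_1+d_2=d_3$, namely $2+4=6$ for $n=4\ell$ and $2+8=10$ for $n=108$. These three pairs can be made to cancel, and an even number of pairs remains.

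In case (3), we apply Lemma \ref{lem:flip}. We have $\Z/w=\Z/2\ell\times\Z/\ell'$. Choose $\Phi$ so that the exponents $a(\varphi)$ are the pairs
\[
(x,y),\qquad x\in\{1,3,\dots,\ell-2\},\quad y\in\{1,2,\dots,\ell'-1\}.
\]
For a subset $S$, let $k_x$ be the number of its members with first coordinate $x$. We claim that $\sum_xk_xx$ takes every value in $\Z/2\ell$, even under the restriction $2\leq k_1\leq\ell'-3$. If $\ell=3$, then $\ell'\geq11$, so $k_1$ takes at least seven consecutive values. If $\ell\geq5$, then $\ell'\geq7$. Taking $k_1\in\{2,3,4\}$ and $0\leq k_3\leq\ell'-1$, we find that $k_1+3k_3$ takes $3\ell'>2\ell$ consecutive values. This proves the claim.

Fix such numbers $k_x$. The sums of the $k_1$-element subsets of $\{1,\dots,\ell'-1\}$ form a set of
\[
k_1(\ell'-1-k_1)+1\ \geq\ 2\ell'-5\ \geq\ \ell'
\]
consecutive integers. So the second coordinate of the sum over $S$ can also be prescribed.
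\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cyc}]
By Proposition \ref{prop:exceptional}, we may assume $n\notin\{12,15,36\}$. By Proposition \ref{prop:units} and base change, it is enough to show that $n$ is a multiple of one of the conductors in Proposition \ref{prop:minimal}.

If $n$ is even, then either $4\ell\mid n$ for a prime $\ell\geq5$, or $n=2^a3^b$ with $a\geq2$ and $b\geq1$. In the second case, $n$ is divisible by $24$ or by $108$. If $n$ is odd, then either it is divisible by a product $\ell\ell'\neq15$ of two distinct primes, or $n=3^a5^b$ with $a,b\geq1$. In the second case, $n$ is divisible by $45$ or by $75$.
\end{proof}

\section{Fields of prime conductor}\label{sec:prime}

Throughout this section, $p\geq7$ is prime and $K\subset\Q(\zeta_p)$ is imaginary of degree $e$. Then $e$ is even and $(p-1)/e$ is odd. The inertia groups of $\Gamma=\Gal(K^{\ur}/\Q)$ are cyclic of order $e$ at $p$, and trivial at all other primes. Both $c$ and $\tau$ map to the involution of $\Gal(K/\Q)$.

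Let $\fp$ be the prime of $K$ above $p$. Let $\lambda\in X(K)$ be the character which is the Legendre symbol at $\fp$ and is trivial elsewhere.

\subsection{Double covers}

We first identify the character of $\cO_K^\times$ which has to be killed.

\begin{lemma}\label{lem:unitstructure}
Let $M$ be a CM field such that $M/M^+$ is ramified at some place above $p$. Then each unit of $M$ is the product of a real unit and a root of unity of $p$-power order.
\end{lemma}

\begin{proof}
The root of unity $u/\bar u$ is congruent to $1$ at the ramified place, so it has $p$-power order. Write it as $\zeta^2$ with $\zeta$ of $p$-power order. Then $u/\zeta$ is real.
\end{proof}

\begin{lemma}\label{lem:legendre}
There is a CM type $\Phi_0$ of $K$ such that $N_{\Phi_0}=\lambda$ on $\cO_K^\times$.
\end{lemma}

\begin{proof}
For a real unit $u$, we have $N_{K^+/\Q}(u)\equiv u^{e/2}\bmod\fp$. The left side is $\pm1$ and $(p-1)/e$ is odd, so it equals $\lambda(u)$. By Lemma \ref{lem:unitstructure} and \eqref{eq:real}, any CM type works unless $K=\Q(\zeta_p)$.

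In that case, we need in addition $\sum_{a=1}^{(p-1)/2}\pm a\equiv0\bmod p$. The subset sums of $1,\dots,\frac{p-1}2$ are all the integers from $0$ to $(p^2-1)/8$. As $(p^2-1)/8\geq p-1$, suitable signs exist.
\end{proof}

\begin{prop}\label{prop:double}
The character $\lambda$ is realizable if and only if $c$ and $\tau$ are separated by a double cover.
\end{prop}

\begin{proof}
Let $\psi:H\to\mu_\infty$ realize $\lambda$. Its image is $\{\pm1\}$, and it is invariant under $G_\Q$ by uniqueness. So $G_\Q/\ker\psi$ is a central extension of $\Gamma$ by $\{\pm1\}$. Its inertia group at $p$ has order $2e$, and so is tame and cyclic. Hence the lifts of $\tau$ have order $4$. The lifts of $c$ have order $2$, since one of them is a complex conjugation.

Conversely, let $\alpha\in H^2(\Gamma,\{\pm1\})$ be the class of a double cover separating $c$ and $\tau$. It is nontrivial on exactly one of $\langle c\rangle$ and $\langle\tau\rangle$. Let $\beta$ be the inflation of the class of the extension $\Z/2e\to\Z/e\cong\Gal(K/\Q)$. It is nontrivial on both subgroups. After adding $\beta$ if necessary, we may assume that $\alpha$ is trivial on $\langle c\rangle$ and nontrivial on $\langle\tau\rangle$. Let $\widetilde\Gamma$ be the corresponding extension.

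Consider the image of $\alpha$ in $H^2(G_\Q,\{\pm1\})=\mathrm{Br}(\Q)[2]$. Its invariant at infinity is zero. At a prime $q\neq p$, the class is inflated from the unramified quotient $\widehat\Z$ of the decomposition group, so its invariant is zero. By reciprocity, the invariant at $p$ is zero too, and the class vanishes. Therefore $G_\Q\to\Gamma$ lifts to a homomorphism $\rho:G_\Q\to\widetilde\Gamma$.

For $q\neq p$, the restriction $\rho|_{I_q}$ has values in $\{\pm1\}$ and is invariant under $D_q$. It is trivial for almost all $q$. After twisting $\rho$ by a quadratic Dirichlet character, we may assume that it is trivial for all $q\neq p$. The group $\rho(I_p)$ contains a lift of $\tau$, whose square is $-1$. So $\rho$ is nontrivial on $I_p\cap H=I_\fp$. As $I_\fp$ has only one character of order two, $\rho|_H$ realizes $\lambda$.
\end{proof}

\subsection{Complex multiplication}

\begin{proof}[Proof of Theorem \ref{thm:prime}]
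Assume (a). By Proposition \ref{prop:double} and Lemmas \ref{lem:realizable} and \ref{lem:legendre}, there is a finite unramified $L/K$ with $N_{\Phi_0}(N_{L/K}\cO_L^\times)=1$. We conclude by Proposition \ref{prop:units}.

Assume (b), and let $M$ be the CM field in question. Replacing $M$ with $MK$, we may suppose that $K\subset M$. We check the hypotheses of Lemma \ref{lem:flip}.

The inertia group at $p$ in $\Gal(M/\Q)$ is cyclic of order $e$, and its only involution is $\tau\neq c$. So it injects into $\Gal(M^+/\Q)$, and $p$ has ramification index $e$ in $M^+$. The norm of a unit of $M^+$ is therefore an $e$-th power modulo $p$. Since $(p-1)/e$ is odd, $-1$ is not such a power. Hence all units of $M^+$ have norm $1$.

By considering ramification, we see that the order $w$ of $W_M$ divides $2p$. If $w\leq2$, there is nothing more to check. Otherwise $\zeta_p\in M$, so $e=p-1$ and $K=\Q(\zeta_p)$. We have $M\neq K$, because $c=\tau$ on $K$. We can thus choose a CM type of $M$ whose exponents $a(\varphi)$ include each of $1,3,\dots,p-2$ at least twice. The subset sums of
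\[
1,\,1,\,3,\,3,\,\dots,\,p-2,\,p-2
\]
are all the integers from $0$ to $(p-1)^2/2$, and $(p-1)^2/2\geq2p-1$. So Lemma \ref{lem:flip} applies, and we conclude by Proposition \ref{prop:units}.

Finally, assume that $K$ carries a CM abelian scheme and that (b) fails. By Proposition \ref{prop:units}, there are a finite unramified $L/K$, a CM field $M\subset L$ and a CM type $\Phi$ of $M$ such that $N_\Phi(N_{L/M}\cO_L^\times)=1$. Since $K^{\ur}/\Q$ is Galois, we may enlarge $M$ and $L$ so that $M$ is Galois over $\Q$ and contains $K$.

Then $c=\tau$ on $M$, so $M/M^+$ is ramified above $p$. The characters $N_\Phi$ and $N_{\Phi_0}\circ N_{M/K}$ of $\cO_M^\times$ agree on real units by \eqref{eq:real}. By Lemma \ref{lem:unitstructure}, their ratio has $p$-power order. Hence the restriction of $N_{\Phi_0}=\lambda$ to $N_{L/K}\cO_L^\times$ has $p$-power order. Its order also divides $2$, so it is trivial. Lemma \ref{lem:realizable} and Proposition \ref{prop:double} give (a).
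\end{proof}

\subsection{Modular abelian varieties}

We now take $K=\Q(\sqrt{-p})$ with $p\equiv3\bmod4$. For a newform $f$ of weight $2$ and level $N$, fix a prime $\ell\nmid2Np$. Let $\rho_f:G_\Q\to\mathrm{GL}_2(\Qbar_\ell)$ be the associated constituent of the Tate module of $J_1(N)$. Its determinant is the product of the cyclotomic character and an even Dirichlet character $\varepsilon$. We write $\varepsilon_q$ for the component of $\varepsilon$ on $\Z_q^\times$.

\begin{lemma}\label{lem:type}
Assume that, for each place $v\nmid\ell$ of $K$, the group $I_v$ acts on $\rho_f$ through a scalar character $\theta_v$ of finite order. Put $\theta_v=1$ for $v\mid\ell$. Then $\theta=(\theta_v)$ lies in $X(K)$, and $\theta(-1)=-1$.
\end{lemma}

\begin{proof}
Each $\theta_v$ is $D_v$-invariant because it is scalar, so $\theta\in X(K)$.

Let $q\neq p,\ell$. Then $I_q$ acts through a scalar character $\eta_q$ of $\Z_q^\times$, and $\theta_v=\eta_q\circ N_{K_v/\Q_q}$ for $v\mid q$. Therefore
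\[
\prod_{v\mid q}\theta_v(-1)=\eta_q(N_{K/\Q}(-1))=1,\qquad\varepsilon_q(-1)=\eta_q(-1)^2=1.
\]
So $\theta(-1)=\theta_\fp(-1)$. As $\varepsilon$ is even and unramified at $\ell$, we also get $\varepsilon_p(-1)=1$.

The subgroup $I_\fp$ has index two in $I_p$ and acts by scalars. Hence $\rho_f|_{I_p}=\eta\oplus\eta'$, where $\eta'/\eta$ is either trivial or the quadratic character $\kappa$ of $I_p$. Suppose that it is trivial. Then a twist of $\rho_f$ by a Dirichlet character of conductor prime to $\ell$ is unramified outside $\ell$. By Carayol's theorem on conductors \cite{Car}, this twist comes from a newform of weight $2$ and level one. There is no such form. Thus $\eta'=\eta\kappa$.

Conjugation by Frobenius permutes $\eta$ and $\eta\kappa$. If it fixed $\eta$, then $\eta$ would be a character of $\Z_p^\times$, and we would have $\varepsilon_p(-1)=\eta(-1)^2\kappa(-1)=-1$. So it sends $\eta$ to $\eta\kappa$.

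Let $\eta_{(2)}$ be the $2$-primary part of $\eta$. It is tame, so Frobenius raises it to the $p$-th power, and $\eta_{(2)}^{p-1}=\kappa$. Since $p-1\equiv2\bmod4$, the character $\eta_{(2)}$ has order $4$. Its restriction to $I_\fp$ has order $2$. Hence the $2$-primary part of $\theta_\fp$ is the Legendre symbol, and $\theta_\fp(-1)=-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:modular}]
We have $\cO_K^\times=\{\pm1\}$ and $\lambda(-1)=-1$. By Proposition \ref{prop:schur}, condition (3) is equivalent to the following:
\begin{equation}\label{eq:star}
N_{L/K}\cO_L^\times=1\quad\text{for some finite unramified }L/K.
\end{equation}
By Lemma \ref{lem:realizable} and Proposition \ref{prop:double}, this is also equivalent to (4).

Assume \eqref{eq:star}. As in Proposition \ref{prop:units}, $L$ has an unramified Hecke character $\chi$ of infinity type $N_{L/K}$. Let $L'$ be the Hilbert class field of $L$. The norm to $L$ of any ideal of $L'$ is principal, so $\chi\circ N_{L'/L}$ has values in $K$. Theorem \ref{thm:CM} with $E=K$ now gives (1).

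Every CM elliptic curve is a factor over $\Qbar$ of some $J_1(N)$ \cite{ShiN}. So (1) implies (2), by Weil restriction.

Assume (2). All endomorphisms of the given variety are defined over a finite unramified extension $L/K$. So there is an absolutely simple $B/L$ with everywhere good reduction, with all endomorphisms defined over $L$, and which is a factor over $\Qbar$ of the abelian variety $A_f$ of a newform $f$ of weight $2$.

Suppose that $f$ has complex multiplication. Then $A_f$ is isogenous over $\Qbar$ to a power of a CM elliptic curve \cite{ShiN}, so $B$ is a CM elliptic curve. Its field of multiplication is an imaginary quadratic subfield of $L$. It is unramified outside $p$, so it equals $K$. Theorem \ref{thm:CM}(1) now gives \eqref{eq:star}.

Suppose that $f$ has no complex multiplication, and choose $\ell$ as above. Then $\rho_f$ is irreducible on each open subgroup of $G_\Q$ \cite[\S4]{Rib}. By Faltings' theorem \cite{Fal}, $V_\ell(B)\otimes\Qbar_\ell$ is semisimple and has the same endomorphism algebra on all open subgroups of $G_L$. So its irreducible constituents remain irreducible on open subgroups. After replacing $f$ with a conjugate, one constituent $\rho$ is isomorphic to $\rho_f$ on an open normal subgroup of $G_L$. By Schur's lemma,
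\[
\rho_f|_{G_L}\cong\rho\otimes\psi
\]
for a finite order character $\psi$ of $G_L$.

Above $\ell$, both $\rho$ and $\rho_f$ are crystalline. So $\psi$ is crystalline of finite order, hence unramified. Away from $\ell$, the representation $\rho$ is unramified, so inertia acts on $\rho_f$ through the scalar $\psi$. Lemma \ref{lem:type} therefore applies, and $\psi|_H$ realizes the character $\theta$ defined there. Since $\theta(-1)=-1$, Lemma \ref{lem:realizable} gives \eqref{eq:star}.
\end{proof}

\subsection{Examples}

\begin{cor}\label{cor:conjugate}
Let $K\subset\Q(\zeta_p)$ be imaginary, with $p\geq7$. If $c$ and $\tau$ are conjugate in $\Gamma$, then $K$ carries no CM abelian scheme. If moreover $K$ is quadratic, the conditions of Theorem \ref{thm:modular} fail. This applies in particular when every finite quotient of $\pi_K$ has odd order.
\end{cor}

\begin{proof}
Conjugate involutions are not separated by a double cover. They are equal on a Galois CM field, because $c$ is central there. In the last case, the Sylow $2$-subgroups of $\Gamma$ are cyclic, so all involutions are conjugate.
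\end{proof}

By \eqref{eq:odl}, this covers $\Q(\sqrt{-p})$ for $p=7,11,19,43,67,163$.

\begin{cor}\label{cor:signature}
Let $p\geq 7$ be prime. Suppose that there is a number field $k$ of discriminant $-p$ whose number $r_2$ of complex places is congruent to $3$ modulo $4$. Then the conditions of Theorem \ref{thm:modular} hold for $K=\Q(\sqrt{-p})$.
\end{cor}

\begin{proof}
We have $p\equiv 3\bmod 4$ by Stickelberger's congruence. The Galois closure of $k$ contains $K$. It is unramified outside $p$, and inertia at $p$ is generated by a transposition. So it lies in $K^{\ur}$. We obtain a map $\Gamma\to S_{[k:\Q]}$ which sends $\tau$ to a transposition and $c$ to a product of $r_2$ disjoint transpositions.

The symmetric group has a double cover in which transpositions lift to involutions, and lifts of disjoint transpositions anticommute. In this cover, a lift of $c$ has square $(-1)^{r_2(r_2-1)/2}=-1$. Its pullback to $\Gamma$ therefore separates $c$ and $\tau$.
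\end{proof}

\begin{exam}
The polynomial $x^7-x-1$ is irreducible modulo $7$ and has exactly one real root. Its discriminant is $-(7^7-6^6)=-776887$, and $776887$ is prime. Hence $\Q(\sqrt{-776887})$ carries a CM abelian scheme.
\end{exam}

\section{Appendix: Table}

Table \ref{table:partitions} gives the partitions used in Proposition \ref{prop:minimal}(1).

\begin{table}[h]
\caption{\textbf{Partitions of $B_n$ into two parts with equal sums}}\label{table:partitions}
\centering
\begin{tabular}{|c|l|c|}
\hline
$n$ & The two parts & Sum of each part\\
\hline\hline
$21$ & $1,13,19$ & $33$\\
     & $5,11,17$ & \\
\hline
$24$ & $2,22$ & $24$\\
     & $10,14$ & \\
\hline
$45$ & $23,29,41,43$ & $136$\\
     & $1,7,11,13,17,19,31,37$ & \\
\hline
$75$ & $23,29,41,43,47,49,71,73$ & $376$\\
     & $1,7,11,13,17,19,31,37,53,59,61,67$ & \\
\hline
\end{tabular}
\end{table}

\end{document}
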